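\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Sg}{\Sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\s}{\sigma}
\newcommand{\n}{\nabla}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[The Toda System via Borsuk's Theorem]{An Elementary Existence Proof for the Toda System on Compact Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of a theorem of Malchiodi and Ruiz: the \emph{Toda system}
$$ -\Delta_g u_i = 2\rho_i\left(\frac{h_ie^{u_i}}{\int_\Sg h_ie^{u_i}dV_g}-1\right)
-\rho_j\left(\frac{h_je^{u_j}}{\int_\Sg h_je^{u_j}dV_g}-1\right),\qquad \{i,j\}=\{1,2\}, $$
is solvable on any compact surface if $\rho_1,\rho_2\in(4\pi,8\pi)$. We increase the coupling constant until the system becomes a single odd equation, and apply Borsuk's theorem. The a priori bound is proved directly, from the isoperimetric inequality and a Pohozaev identity.
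\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sg,g)$ be a compact connected Riemannian surface without boundary, normalized to have area $1$. We are concerned with the $SU(3)$ \emph{Toda system}
\begin{equation}\label{eq:toda}
\left\{\begin{array}{l}
-\Delta_g u_1 = 2\rho_1\left(\frac{h_1e^{u_1}}{\int_\Sg h_1e^{u_1}dV_g}-1\right)
-\rho_2\left(\frac{h_2e^{u_2}}{\int_\Sg h_2e^{u_2}dV_g}-1\right),\\[2mm]
-\Delta_g u_2 = 2\rho_2\left(\frac{h_2e^{u_2}}{\int_\Sg h_2e^{u_2}dV_g}-1\right)
-\rho_1\left(\frac{h_1e^{u_1}}{\int_\Sg h_1e^{u_1}dV_g}-1\right),
\end{array}\right.
\end{equation}
which appears in the geometry of holomorphic curves in $\mathbb{CP}^2$ and in non-abelian Chern-Simons theory (see \cite{tar}). When both $\rho_i$ are less than $4\pi$, the Moser-Trudinger inequality of Jost and Wang \cite{jw} gives a solution by minimization. Above this threshold the energy is not bounded from below. Our purpose is to give a simple proof of the following result, due to Malchiodi and Ruiz \cite{mr}.

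\begin{thm}\label{t:main}
For all $\rho_1,\rho_2\in(4\pi,8\pi)$ and all positive $h_1,h_2\in C^1(\Sg)$, system \eqref{eq:toda} has a solution $(u_1,u_2)\in C^2(\Sg)\times C^2(\Sg)$.
\end{thm}

Let us first review the known proofs. The one in \cite{mr} is a min-max argument based on an improved Moser-Trudinger inequality; variational methods were extended to other parameters in \cite{bjmr,jkm}. A much shorter proof, the simplest we know of, was later found by Malchiodi and Ruiz \cite{mr2}. They deform the data until the system is symmetric under $u_1\leftrightarrow u_2$. A theorem of Krasnoselskii and Zabreiko then shows that the Leray-Schauder degree has the same parity as that of a scalar mean field equation, which is known. Very recently the degree has been computed for all $\rho_i\notin4\pi\mathbb N$ in \cite{llwyz}.

All these proofs take as an input the compactness of the set of solutions, and in \cite{mr2} that is where the difficulty lies. Compactness is derived from the list of local blow-up masses of Jost, Lin and Wang \cite{jlw} (see also \cite{lwz}), completed by an analysis of the residual masses, see \cite{bm}. That list is obtained by studying bubbles at different scales, and relies on the classification of the entire solutions of the Liouville equation \cite{cl} and of the Toda system \cite{jw2}.

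The proof given here needs none of these results. It involves no rescaling of solutions, no Moser-Trudinger inequality and no knowledge of the degree of another equation, and it quotes only textbook facts. We replace the off-diagonal coefficient $-1$ in \eqref{eq:toda} by $-a$, and let $a$ \emph{grow} from $1$ to $2$. There are then two steps.

\begin{enumerate}
\item \emph{Solutions stay bounded along the deformation.} The coupling term has a favorable sign, so each component is a subsolution of a Liouville equation. By the isoperimetric inequality it cannot concentrate a mass smaller than $4\pi$, whatever the other component does. For masses below $8\pi$, the Pohozaev identity then allows only the local masses $(4\pi,0)$ and $(0,4\pi)$, and these force one of the total masses to be $4\pi$.

\item \emph{At the end of the deformation the degree is odd.} For $a=2$ the two right-hand sides are opposite, so $u_2=-u_1$ for solutions of zero average. With symmetric data we are left with the sinh-Gordon equation, to which Borsuk's theorem applies.
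\end{enumerate}

Several ingredients come from earlier work. Proving Theorem \ref{t:main} through the parity of the degree is the idea of \cite{mr2}, and Borsuk's theorem was applied to the sinh-Gordon equation by Jevnikar \cite{jev}. Lemma \ref{l:max} is a weak form of an estimate of Bandle and Suzuki \cite{ban,suz}, which we prove by the level set computation of W. Ding (see \cite{cl}). For $a=1$ the identity of Lemma \ref{l:poh} is well known (see \cite{jw,os}), and we derive it by symmetrization, as Ohtsuka and Suzuki do in \cite{os}. The vanishing of the residual mass follows an argument of Brezis and Merle \cite{brm}, used for the Toda system in \cite{cos,bm}. What we have not found in the literature is the deformation to the sinh-Gordon equation, and the observation that in this range the above tools are enough for an a priori bound, uniform in $a$.

Section \ref{s:pr} fixes the notation and contains the estimate for subsolutions. The a priori bound is established in Section \ref{s:bound}, and Theorem \ref{t:main} is deduced from it in Section \ref{s:deg}.

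\section{Notation and preliminaries}\label{s:pr}

We write $d$ for the distance on $\Sg$, $B_r\subset\R^2$ for the open disk of radius $r$ about the origin, and $\Delta$ for the Euclidean Laplacian. When the indices $i,j$ occur together, $\{i,j\}=\{1,2\}$. The value of a constant $C$ may change at each occurrence. A \emph{chart at $p\in\Sg$} is a system of isothermal coordinates in which $p=0$ and $g=e^{\phi}|dx|^2$ on a neighborhood of $\ov B_1$.

Let $G(x,y)$ be the Green function of $\Sg$, so that $Gf=\int_\Sg G(\cdot,y)f(y)\,dV_g(y)$ is the solution with zero average of $-\Delta_gv=f-\int_\Sg f\,dV_g$. The function $G$ is smooth off the diagonal, and in a chart
\begin{equation}\label{eq:green}
G(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+H(x,y),\qquad H\mbox{ smooth}.
\end{equation}
In particular $G+\frac1{2\pi}\log d$ is bounded and $|\n_xG|\le C/d$, whence
\begin{equation}\label{eq:est}
\|Gf\|_{W^{1,1}(\Sg)}\le C\|f\|_{L^1(\Sg)},\qquad\quad \|Gf\|_{C^1(\Sg)}\le C\|f\|_{L^\infty(\Sg)}.
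\end{equation}

We shall use the following standard properties of the Leray-Schauder degree.

\begin{thm}\label{t:deg} \emph{(\cite[\S 8]{dei})}
Let $\mathcal B$ be an open ball centered at the origin of a Banach space $E$. Let $(t,u)\mapsto T_t(u)$ be a continuous map from $[0,1]\times\ov{\mathcal B}$ into a compact subset of $E$, with $T_t(u)\ne u$ for all $t$ and all $u\in\partial\mathcal B$.
\begin{enumerate}
\item[a)] $\deg(I-T_t,\mathcal B,0)$ does not depend on $t$. If it is nonzero, each $T_t$ has a fixed point.
\item[b)] If $T_1$ takes values in a closed subspace $E_0$, then $\deg(I-T_1,\mathcal B,0)=\deg((I-T_1)|_{E_0},\mathcal B\cap E_0,0)$.
\item[c)] \emph{(Borsuk)} If moreover $T_1|_{E_0}$ is an odd map, the latter degree is an odd number.
\end{enumerate}
\end{thm}

The threshold $4\pi$ enters through the next lemma.

\begin{lem}\label{l:max}
Let $B\subset\R^2$ be a disk, and let $w\in C^2(\ov B)$ satisfy $-\Delta w\le2e^w$ and $\int_Be^w\,dx\le M<4\pi$. Then
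$$ \max_{\ov B}w\le\max_{\partial B}w+\frac{2M}{4\pi-M}. $$
\end{lem}

\begin{proof}
We may assume that $s_0=\max_{\partial B}w$ is smaller than $s_1=\max_{\ov B}w$. For $s\in(s_0,s_1)$ the set $\Omega_s=\{w>s\}$ has compact closure in $B$, and $m(s)=\int_{\Omega_s}e^w\,dx$ is a nonincreasing function with values in $(0,M]$. By Sard's theorem, which holds for $C^2$ functions of two variables, almost every $s$ is a regular value of $w$. For such $s$, the divergence theorem and the coarea formula give
$$ \int_{\partial\Omega_s}|\n w|=-\int_{\Omega_s}\Delta w\,dx\le2m(s),\qquad\quad e^s\int_{\partial\Omega_s}\frac1{|\n w|}=-m'(s). $$
By the isoperimetric and Cauchy-Schwarz inequalities,
\begin{equation}\label{eq:iso}
4\pi e^s|\Omega_s|\le e^s\,\mathrm{length}(\partial\Omega_s)^2\le-2m(s)m'(s).
\end{equation}
We integrate this over $(s,s_1)$. Using Fubini's theorem on the left and the monotonicity of $m^2$ on the right, we find
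$$ 4\pi\big(m(s)-e^s|\Omega_s|\big)\le m(s)^2\le M\,m(s). $$
Thus $4\pi e^s|\Omega_s|\ge(4\pi-M)m(s)$, and \eqref{eq:iso} gives $-2m'\ge4\pi-M$ almost everywhere in $(s_0,s_1)$. A second integration yields $(4\pi-M)(s_1-s_0)\le2M$.
\end{proof}

\section{Mass concentration and a priori bound}\label{s:bound}

For $t\in[0,1]$ we set
$$ a=1+t,\qquad\quad\rho_{i,t}=(1-t)\rho_i+6\pi t,\qquad\quad h_{i,t}=(1-t)h_i+t, $$
and we consider the system
\begin{equation}\label{eq:def}
u_i=G(2f_i-af_j),\qquad\mbox{where}\quad f_i=\rho_{i,t}\,\frac{h_{i,t}e^{u_i}}{\int_\Sg h_{i,t}e^{u_i}dV_g},\qquad i=1,2.
\end{equation}
A continuous solution has zero average and is of class $C^1$ by \eqref{eq:est}. Then $f_i\in C^1(\Sg)$, and $u_i\in C^2(\Sg)$ by Schauder theory. For $t=0$ it solves \eqref{eq:toda}. The aim of this section is the following estimate.

\begin{pro}\label{p:bound}
Under the assumptions of Theorem \ref{t:main}, there is a constant $C$ such that $\|u_1\|_{L^\infty}+\|u_2\|_{L^\infty}\le C$ for every $t\in[0,1]$ and every continuous solution of \eqref{eq:def}.
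\end{pro}

Consider a sequence $(u_{1,n},u_{2,n})$ of solutions, with parameters $t_n$. After passing to a subsequence, $a_n\to a_*\in[1,2]$ and $f_{i,n}\,dV_g\rightharpoonup\mu_i$ in the sense of measures. Since $\rho_{i,t}$ lies between $\rho_i$ and $6\pi$,
\begin{equation}\label{eq:mass}
4\pi<\mu_i(\Sg)<8\pi,\qquad i=1,2.
\end{equation}
From now on we omit the index $n$. Limits are taken as $n\to\infty$, and constants do not depend on $n$.

In a chart we have $f_i\,dV_g=F_i\,dx$, where $F_i=e^\phi f_i$ has the form
\begin{equation}\label{eq:F}
F_i=e^{u_i+\psi_i},\qquad\quad\psi_i\le C,\qquad|\n\psi_i|\le C\quad\mbox{in }\ov B_1.
\end{equation}
Indeed $\psi_i=\phi+\log(\rho_{i,t}h_{i,t})-\log\int_\Sg h_{i,t}e^{u_i}dV_g$, and $\int_\Sg e^{u_i}dV_g\ge1$ by Jensen's inequality.

We need two lemmas on the atoms of $\mu_1$ and $\mu_2$.

\begin{lem}\label{l:small}
If $\mu_i(\{p\})<4\pi$, then $u_i\le C$ and $f_i\le C$ in a fixed neighborhood of $p$. In particular $\mu_i(\{p\})=0$.
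\end{lem}

\begin{proof}
Take a chart at $p$. Since $aF_j\ge0$, there is a constant $K>0$ such that $-\Delta u_i\le2F_i+4K$ in $B_1$. For $r\in(0,1)$ define
$$ w=u_i+\max_{\ov B_r}\psi_i+K|x|^2. $$
By \eqref{eq:F} we have $F_i\le e^w\le e^{Cr}F_i$ in $B_r$, with $C$ independent of $r$. Therefore
$$ -\Delta w\le2e^w\quad\mbox{in }B_r,\qquad\quad\limsup\int_{B_r}e^w\,dx\le e^{Cr}\mu_i(\ov B_r). $$
We fix $r$ so small that the last quantity is less than some $M<4\pi$.

By \eqref{eq:est}, $u_i$ is bounded in $W^{1,1}$. Hence for each $n$ there is a radius $\tau\in(r/2,r)$ with $\int_{\partial B_\tau}(|u_i|+|\n u_i|)\le C$, and so $u_i\le C$ on the circle $\partial B_\tau$. For large $n$ we can apply Lemma \ref{l:max} to $w$ in $B_\tau$, obtaining
$$ \max_{\ov B_{r/2}}u_i\le\max_{\partial B_\tau}u_i+K+\frac{2M}{4\pi-M}\le C. $$
The bound on $f_i$ now follows from \eqref{eq:F}.
\end{proof}

\begin{lem}\label{l:poh}
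For every $p\in\Sg$, the numbers $\s_i=\mu_i(\{p\})$ satisfy
\begin{equation}\label{eq:poh}
\s_1^2-a_*\s_1\s_2+\s_2^2=4\pi(\s_1+\s_2).
\end{equation}
\end{lem}

\begin{proof}
Take a chart at $p$. For fixed $r\in(0,1)$, weak convergence gives $\liminf\int_{B_{r^2}}F_i\,dx\ge\s_i$ and $\limsup\int_{B_r}F_i\,dx\le\mu_i(\ov B_r)$. So we can let $r=r_n$ tend to $0$ so slowly that
\begin{equation}\label{eq:neck}
\int_{B_{r^2}}F_i\,dx\to\s_i,\qquad\quad\int_{B_r\setminus B_{r^2}}F_i\,dx\to0,\qquad i=1,2.
\end{equation}
Fix $\eta\in C_c^\infty(B_2)$ with $\eta=1$ in $B_1$, and let $X(x)=\eta(x/r^2)\,x$. This vector field is supported in $B_{2r^2}$, equals $x$ in $B_{r^2}$, and satisfies $|X|\le Cr^2$, $|DX|\le C$. From \eqref{eq:def}, \eqref{eq:F}, \eqref{eq:green} and the bound $|\n_xG|\le C/d$ we get, uniformly for $x\in B_{2r^2}$,
$$ \frac{\n F_i(x)}{F_i(x)}=\n u_i(x)+O(1)=-\frac1{2\pi}\int_{B_r}\frac{x-y}{|x-y|^2}\,(2F_i-aF_j)(y)\,dy+O\Big(\frac1r\Big). $$
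We multiply by $-F_iX$, integrate by parts and sum over $i$:
$$ \int_{B_r}(F_1+F_2)\,\mathrm{div}X\,dx=\frac1{2\pi}\iint_{B_r\times B_r}\frac{X(x)\cdot(x-y)}{|x-y|^2}\,W(x,y)\,dx\,dy+O(r), $$
where
$$ W(x,y)=2F_1(x)F_1(y)+2F_2(x)F_2(y)-aF_1(x)F_2(y)-aF_2(x)F_1(y). $$
As $W$ is symmetric, the kernel in the double integral can be replaced by
$$ \frac{(X(x)-X(y))\cdot(x-y)}{2|x-y|^2}, $$
which is uniformly bounded and equals $\frac12$ on $B_{r^2}\times B_{r^2}$. Likewise, $\mathrm{div}X$ is uniformly bounded and equals $2$ on $B_{r^2}$. By \eqref{eq:neck} the remaining regions contribute $o(1)$, so in the limit
$$ 2(\s_1+\s_2)=\frac1{4\pi}\big(2\s_1^2+2\s_2^2-2a_*\s_1\s_2\big). $$
This is \eqref{eq:poh}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bound}]
Suppose that the norms of a sequence of solutions tend to infinity, and define $\mu_1,\mu_2$ as above. If these measures had no atoms, $f_1$ and $f_2$ would be uniformly bounded, by Lemma \ref{l:small} and the compactness of $\Sg$. So would be $u_1$ and $u_2$, by \eqref{eq:est}. Exchanging the indices if necessary, we may therefore assume that $\mu_1$ has an atom $p$. Let $\s_i=\mu_i(\{p\})$. By Lemma \ref{l:small}, $\s_1\ge4\pi$.

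\medskip
\noindent{\bf Step 1:} \emph{$(\s_1,\s_2)=(4\pi,0)$.}
If $\s_2>0$, then Lemma \ref{l:small} and \eqref{eq:mass} allow us to write $\s_i=4\pi(1+s_i)$ with $s_1,s_2\in[0,1)$. Since $a_*\ge1$, \eqref{eq:poh} gives $\s_1^2-\s_1\s_2+\s_2^2\ge4\pi(\s_1+\s_2)$, that is,
$$ s_1^2-s_1s_2+s_2^2\ge1. $$
But the left-hand side is at most $\max\{s_1^2,s_2^2\}<1$. Hence $\s_2=0$, and then $\s_1=4\pi$ by \eqref{eq:poh}.

\medskip
\noindent{\bf Step 2:} \emph{$\mu_1$ has no mass outside $p$.}
By Lemma \ref{l:small}, $f_2$ is bounded near $p$. As it is also bounded in $L^1(\Sg)$, we have $Gf_2\le C$ in a smaller neighborhood $U$ of $p$. The function $G(x,\cdot)$ is lower semicontinuous and bounded from below, so for every $x\in U\setminus\{p\}$
$$ \liminf u_1(x)\ge2\int_\Sg G(x,y)\,d\mu_1(y)-C\ge8\pi G(x,p)-C\ge-4\log d(x,p)-C. $$
Since $d(\cdot,p)^{-4}$ is not integrable near $p$, Fatou's lemma shows that $\int_\Sg e^{u_1}dV_g\to+\infty$. On the other hand, every $q\ne p$ satisfies $\mu_1(\{q\})\le\mu_1(\Sg)-4\pi<4\pi$, so $u_1\le C$ near $q$ by Lemma \ref{l:small}. By its definition in \eqref{eq:def}, $f_1$ then tends to zero uniformly near $q$.

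\medskip
We conclude that $\mu_1(\Sg)=\s_1=4\pi$, which contradicts \eqref{eq:mass}.
\end{proof}

\begin{rem}
The direction of the deformation matters. If one tried to decouple the system by decreasing $a$, Step 1 would fail, because for $0\le a_*<1$ equation \eqref{eq:poh} has solutions in $[4\pi,8\pi)^2$.
\end{rem}

\section{Degree argument}\label{s:deg}

Let $E$ be the space of pairs $u=(u_1,u_2)$ of continuous functions on $\Sg$ with zero average, endowed with the uniform norm. With $f_1,f_2$ as in \eqref{eq:def}, define
$$ T_t(u)=\Big(G\big(2f_1-(1+t)f_2\big),\ G\big(2f_2-(1+t)f_1\big)\Big),\qquad t\in[0,1],\ u\in E. $$
By \eqref{eq:est} and the Arzel\`a-Ascoli theorem, $(t,u)\mapsto T_t(u)$ is continuous and maps bounded sets to relatively compact subsets of $E$. The fixed points of $T_t$ are the continuous solutions of \eqref{eq:def}.

\begin{proof}[Proof of Theorem \ref{t:main}]
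By Proposition \ref{p:bound}, some open ball $\mathcal B\subset E$ centered at the origin contains the fixed points of all the maps $T_t$. Hence Theorem \ref{t:deg} applies.

The two components of $T_1(u)$ are opposite, so $T_1$ takes values in the closed subspace $E_0=\{u\in E:\ u_2=-u_1\}$. Since $\rho_{i,1}=6\pi$ and $h_{i,1}=1$, on $E_0$ we have
$$ T_1(v,-v)=(S(v),-S(v)),\qquad\quad S(v)=12\pi\,G\left(\frac{e^v}{\int_\Sg e^v\,dV_g}-\frac{e^{-v}}{\int_\Sg e^{-v}\,dV_g}\right). $$
Clearly $S(-v)=-S(v)$. By Theorem \ref{t:deg}, the number
$$ \deg(I-T_0,\mathcal B,0)=\deg(I-T_1,\mathcal B,0)=\deg\big((I-T_1)|_{E_0},\mathcal B\cap E_0,0\big) $$
is odd. Therefore $T_0$ has a fixed point, which is a $C^2$ solution of \eqref{eq:toda}.
\end{proof}

\begin{rem}
We have not used the orientability of $\Sg$, which is assumed in \cite{mr}. For orientable $\Sg$ of Euler characteristic $\chi$, the formula of \cite{llwyz} gives the degree $\chi^2-3\chi+1$ in our range of parameters, in agreement with the parity found above.
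\end{rem}

\end{document}
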